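# Totally real Lefschetz pencils on real algebraic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth real projective surface carries a Lefschetz pencil with only real singular members if and only if it has a real point. Such pencils exist in suitable multiples of any ample class. Thus the degree of the discriminant is attained over $\mathbb R$, whatever the Kodaira dimension of the surface and however small its real part. The proof gathers the non-real critical points of a pencil on one member and then removes them by a degeneration that distinguishes the two branches of each node.

## 1. Introduction

### 1.1. Main goal

Markwig, Markwig and Shustin [MMS] asked how many singular members of a real pencil can be real. Their tropical construction gives $\frac32d^3+O(d^2)$ of the $4(d-1)^3$ singular surfaces in a pencil in $\mathbb P^3$, and a positive proportion in other toric three-folds. The bound for $\mathbb P^3$ was raised to $2(d-1)^3$ in [MMSS, Section 2]. That paper also contains pencils of curves with only real singular members, due to Kharlamov for $\mathbb P^2$ and to Bertrand for $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$. Lefschetz fibrations with this property are called *totally real*; their topology is studied in [Sa, DS].

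These constructions use a toric ambient variety. On an arbitrary real surface, a random pencil of degree $d$ has on average only $O(d)$ real singular members [An], while the total number grows like $d^2$. Our goal is to settle the following for all surfaces.

**Question:** *Which real varieties carry a Lefschetz pencil all of whose singular members are real?*

### 1.2. Main results

**Theorem 1.1.** *Let $X$ be a smooth, geometrically irreducible real projective surface with $X(\mathbb R)\neq\emptyset$, and let $\mathcal L$ be an ample real line bundle on $X$. There is $d_0\ge1$ such that, for every sufficiently large multiple $d$ of $d_0$, the system $|d\mathcal L|$ contains a real Lefschetz pencil all of whose*
$$3d^2\mathcal L^2+2d\,K_X\mathcal L+c_2(X)$$
*singular members are real.*

The node of a real uninodal curve is real, so the hypothesis $X(\mathbb R)\ne\emptyset$ is necessary. In other words, the dual hypersurface of $X$, embedded by $|d\mathcal L|$, meets some real line transversally and only in real points. Blowing up the base points gives a totally real algebraic Lefschetz fibration. We obtain no bound on $d_0$, and we do not treat varieties of dimension at least three.

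The difficulty is that a non-real nondegenerate critical point survives every small perturbation. We proceed as follows.

* In Section 3 we construct, on any real curve with a real point, functions with prescribed local behaviour at finitely many points and only real critical points elsewhere (Lemma 3.1).
* In Section 4 we turn all non-real critical points of a pencil into nodes of one real member $Z$ (Lemma 4.2).
* In Sections 5 and 6 we make $Z$ a multiple curve and unfold it so that the nodes disappear (Lemma 6.2). This is the main step. Its local model is $x^2y^2+x$, which has no critical points.
* In Section 7 we remove the smooth multiple curve that remains.

Several ingredients have known sources. The plane pencil in Section 4 is a form of Kharlamov's pencil spanned by two line arrangements [MMSS, Lemma 2.1]. Merging critical values by composition follows Belyi [Be]. The use of Runge approximation to remove critical points goes back to Gunning and Narasimhan [GN]. The model $x^2y^2+x$ is a relative of Broughton's polynomial [Bro].

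## 2. Preliminaries

### 2.1. General setting

Write $K=K_X$. All other line bundles on $X$ are multiples of $\mathcal L$. Sections and functions are real, and choices at conjugate points are conjugate. We view a pencil as a quotient of two sections. Its *Morse points* are the nondegenerate critical points, outside the base locus, of the map to $\mathbb P^1$; these include the nodes of the polar curve. Put
$$\nu(L)=3L^2+2KL+c_2(X),\qquad \mu(L)=3L^2+KL .$$
A generic pencil in a very ample system $|L|$ is a Lefschetz pencil with $\nu(L)$ singular members, and real Morse points persist under real perturbation. So it suffices to find **a pencil in $|d\mathcal L|$ with $\nu(d\mathcal L)$ real Morse points**. We will exhibit such points and count them, and will never need to exclude others.

On a smooth curve of genus $g$, the differential of a function $f$ with poles of orders $k_p$ has
$$2g-2+\sum_p(k_p+1)\tag{1}$$
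zeros. We call $f$ *good* if these zeros are real and simple, and *good off $\Sigma$* if this holds for the zeros outside $\Sigma$.

### 2.2. Two standard facts

The first fact is the implicit function theorem.

**Lemma 2.1.** *Let $f_\delta(\xi,z)$ be a real holomorphic family with $f_0=c+h(z)\xi^2+O(\xi^3)$, $h\neq0$. Suppose its critical value with respect to $\xi$ is $c+\delta^j\Phi(z)+O(\delta^{j+1})$. Then each real simple zero of $d\Phi$ gives a real Morse point of $f_\delta$ for small real $\delta\ne0$.*

**Lemma 2.2** (cf. [Sch]). *Let $C$ be a smooth real curve, $J\subset C(\mathbb R)$ an arc, $H$ an ample real line bundle and $E$ a divisor supported in $J$. For large even $n$, the class $nH-E$ contains a reduced divisor in $J$ avoiding any given finite set.*

**Proof.** Take a base point in $J$. For even $n$ the class lies in the compact torus $\mathrm{Jac}(C)(\mathbb R)^0$. The Abel–Jacobi map sends an open subset of $J^g$ diffeomorphically onto a ball, and a sum of many such balls covers the torus. This represents the class by many blocks of $g$ points. Any two blocks can be moved freely, with a third compensating, so the points can be put in general position. ∎

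## 3. Functions with real critical points on a curve

### 3.1. The existence statement

Let $C$ be a smooth irreducible real projective curve of genus $g$, and $J\subset C(\mathbb R)$ an open arc with two ends. Let $\Sigma$ be a finite conjugation-invariant set disjoint from $\overline J$. At each $q\in\Sigma$ fix a coordinate $z$, a number $c\ne0$, and a condition of one of two types:

**(a)** $f=b\,(1+Ncz^k+O(z^{k+1}))$, where $k\in\{1,2\}$, $b\in\mathbb R^*$, and $b>0$ if $q$ is real;

**(b)** $f=cz^{-k}+O(z^{1-k})$, where $k\ge1$ and $q$ is not real.

**Lemma 3.1.** *For infinitely many $N\in\mathbb N$ there is a real rational function $f$ on $C$ that satisfies these conditions and is good off $\Sigma$. Its poles outside $\Sigma$ are simple and lie in $J$, and their number tends to infinity with $N$.*

*If $C=\mathbb P^1$ and all points of $\Sigma$ are non-real of type (a), the zeros of $f$, and the zeros of $df$ outside $\Sigma$, can be taken simple and in $J$.*

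### 3.2. The model at a non-real pole

**Lemma 3.2.** *For $q$ of type (b) there are an invariant closed disc $\Omega$ with $q,\bar q$ in its interior, a holomorphic function $\phi_\Omega$ near $\Omega$, and meromorphic functions $B_N$ near $\Omega$, for $N$ large and even, such that:*

* *$B_N$ satisfies (b), it has no poles except $q,\bar q$, and $dB_N$ has only real zeros;*
* *near $\partial\Omega$, neither $\phi_\Omega$ nor $d\phi_\Omega$ vanishes, and a real branch of $B_N^{1/N}$ converges to $\phi_\Omega$.*

*The disc may be taken arbitrarily close to any invariant analytic arc from $\bar q$ to $q$ that has a suitable direction at $q$.*

**Proof.** Put $\varphi=x/(1-x)^2$ and $e_N=x^{k+1}\varphi^N$. By Rolle's theorem $e_N^{(k)}$ has a negative root $-\lambda$. The polynomials $N^{-k}x^k(1-x)^ke_N^{(k)}/e_N$ have degree $k$ and tend to $(1+x)^k$, so $\lambda\to1$. The form $e_N\,dx/(x+\lambda)^{k+1}$ has no residues. Let $B$ be its rational primitive with $B(\infty)=0$.

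The set $|\varphi|\le\frac14$ consists of two Jordan domains that touch at $-1$. Let $\Lambda$ be the one containing $0$; the other contains $\infty$. The sets $|\varphi|<\rho$ with $\rho>\frac14$ are connected. Hence any $x\notin\Lambda\cup\{1\}$ can be joined to $\infty$ by a path that avoids $-1$, starts by steepest descent, and satisfies $|\varphi|<|\varphi(x)|$ afterwards. Integration by parts gives, locally uniformly,
$$B(x)=N^{-1}\varphi(x)^N(1-x)\Big(\frac x{1+x}\Big)^{k+2}(1+o(1)).$$

Set $B_N(t)=\beta_NB(\lambda t^2)$, with $\beta_N>0$ chosen so that the leading term at $t=\pm i$ is $(-1-t^2)^{-k}$. Then $\beta_N^{1/N}\to4$. Let $\Omega$ be a disc slightly larger than $\Lambda'=\{t:t^2\in\Lambda\}$. The factor following $\varphi^N$ has winding number zero on $\partial\Omega$ and is positive at its real points. So $B_N^{1/N}\to\phi_\Omega:=4\varphi(t^2)$ there. The only zero of $dB_N$ in $\Omega$ is $t=0$.

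It remains to embed $\Omega$ in $C$. Parametrize the arc by $[-i,i]$ and extend this to an embedding of a thin centred rectangle. The symmetric Riemann map from a tight neighbourhood of $\Lambda'$ onto the rectangle sends $i$ to $is$ with $s>1$. Dividing by $s$ gives an equivariant embedding with $i\mapsto q$ that sends the imaginary axis along the arc. The direction of the arc controls the argument of the leading coefficient, and a positive constant factor adjusts its modulus. ∎

### 3.3. Proof of Lemma 3.1

We construct the function on a curve close to $C$ and then correct the curve.

*Step 1: the discs.* Around a point of type (a) take a small disc $\Omega$, with $B_N=be^{Ncz^k}$ and $\phi_\Omega=e^{cz^k}$. For type (b) use Lemma 3.2. Drawing the arcs in the connected surface $C/\mathrm{conj}$, we make the discs disjoint from each other and from $\overline J$. Add more than $4g+2|\Sigma|$ small auxiliary discs centred in $J$, with $B_N=e^{N(z^2+s_i)}$ and $\phi_\Omega=e^{z^2}$. Here the $s_i$ are small real parameters.

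Mark the points of $\Sigma$ and the ends of $J$, each with a tangent vector. Let $\mathcal T$ be the real locus of the corresponding Teichmüller space. Regluing the auxiliary discs by $z\mapsto\sqrt{z^2-s_i}$ is a Schiffer variation: its derivative in $s_i$ evaluates quadratic differentials at the $i$th centre [Ga]. A nonzero quadratic differential with at most double poles at the marked points cannot vanish at all centres. So this family maps submersively to $\mathcal T$ at $s=0$. Restrict $s$ to a small ball in a subspace, on which the map is a diffeomorphism onto a neighbourhood of $[C]$. By Brouwer's theorem, every sufficiently close continuous map from this ball also takes the value $[C]$.

*Step 2: an outer function.* Fix $p\in J$ outside the discs. By Runge's theorem there is a real rational function $\phi$, with its only pole at $p$, that is as close as we wish to each $\phi_\Omega$. Choose an invariant disc $\Delta\ni p$, disjoint from the discs $\Omega$, containing all non-real zeros of $\phi\,d\phi$ outside them, and with no zeros on its boundary. A thin neighbourhood of a tree will do. Identify $\Delta$ with $|z|\le1$ so that $z(p)=0$.

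*Step 3: replacing $\phi$ on $\Delta$.* Near $|z|=1$ write $d\log\phi=\pm z^je^{h_++h_-}dz$, where $h_+$ is holomorphic in the disc and $h_-$ is a series in negative powers of $z$. Consider the closed additive group generated by the functions $\log(1-x/z)$, with $x$ real and small. Taking difference quotients shows that it contains every real multiple of $1/(z-x)$. Hence it contains $h_-$.

So $d\log\phi$ can be approximated near $\partial\Delta$ by a real meromorphic form $\omega$ on $\Delta$ whose zeros and poles are real and close to $0$. After splitting, they are simple. Since $d\log\phi$ has a pole in $\Delta$, some moment $\oint z^n\,d\log\phi$, $n\ge0$, is nonzero. Multiplying $\omega$ by $e^{\theta z^n}$, with a small real $\theta$, we achieve $\oint\omega=\oint d\log\phi$. Then we perturb the residues of $\omega$ to rational numbers, keeping their sum. For sufficiently divisible $N$, the function $\exp(N\int\omega)$ is meromorphic on $\Delta$, with real zeros, poles and critical points. Normalize it to equal $\phi^N$ at $z=1$.

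*Step 4: gluing.* Take $B_N$ on each $\Omega$, the function just constructed on $\Delta$, and $\phi^N$ elsewhere. Along each boundary circle, the two branches of $N^{-1}\log$ are close, have equal periods, and have nonvanishing derivative. They therefore differ by a biholomorphism close to the identity. Regluing by these maps gives a real meromorphic function on a nearby real curve.

Outside $\Sigma$ this function ramifies only at real points. At each multiple zero or pole, and each degenerate critical point, one more small regluing replaces the local form $\pm z^n$ by a nearby polynomial with $n$ distinct real roots.

The resulting curve depends continuously on $s$. If the successive approximations are close enough, Step 1 gives an $s$ for which it is the marked curve $C$. The marked tangent vectors ensure (a) and (b), and the marked ends keep the poles in $J$. For the last assertion, choose $p$ and $\Delta$ so that $\Delta\supset\mathbb{RP}^1\setminus J$. ∎

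### 3.4. Adding real poles

**Lemma 3.3.** *Let $f$ be given by Lemma 3.1 with $N$ large. One can add poles of any orders at finitely many further real points, other than points of $\Sigma$ with $k=2$, keeping $f$ good off $\Sigma$ and keeping the conditions at the remaining points of $\Sigma$. A simple pole added at a point of $\Sigma$ has residue of the same sign as $f'$. The critical values may be assumed nonzero.*

**Proof.** Since $f$ has many poles in $J$, Riemann–Roch provides corrections that have at most simple poles at those points, vanish to order three on the rest of $\Sigma$, and behave as we wish at one further point. Small corrections first make the critical values nonzero and the given points non-critical. Adding a small term $\eta/z$, with $\eta f'>0$, creates two real simple critical points. Raising the order of a pole by one with a much smaller term creates one more, which is real. By (1) there are no others. ∎

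## 4. Gathering the non-real critical points

### 4.1. Real flags

A *real flag* in a very ample $|L|$ is a triple of sections $(y_0,y_1,y_2)$ such that the curve $y_0=0$ is smooth and $y_2/y_1$ restricts to a good function on it with $L^2$ real simple poles. This condition is open. The function has $\mu(L)$ critical points.

**Lemma 4.1.** *There is a real flag such that $u=y_0/y_1$ is a Lefschetz pencil with smooth polar curve and has the following property: after any one conjugate pair is deleted from its non-real critical points, no nonzero holomorphic $2$-form vanishes at the remaining ones.*

**Proof.** Take a smooth very ample curve $a_0=0$ with real points. By Lemma 2.2, some multiple $H$ of its class has a section $\ell$ with only real simple zeros on it. Smoothing a union of generic curves close to $a_0=0$ gives a smooth curve $C=\{a=0\}\in|H|$ meeting $\ell=0$ in $H^2$ real points.

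By Lemmas 3.1, 2.2 and 3.3, for large even $n$ there is a good function on $C$ whose polar divisor consists of distinct real points and lies in $|nH|$. Write it as $y_2/y_1$. Moving $\ell$, we make it regular and non-critical where $\ell=0$. For large $n$ we can extend $y_1$ to $X$ so that $a^n/y_1$ has Morse points at a fixed set of sufficiently many general conjugate pairs.

By Brusotti's theorem [Bru], the nodes of $n$ generic real lines can be smoothed independently. This gives a smooth plane curve $\Psi(x,y,1)=0$ of degree $n$, with $n$ distinct real non-horizontal asymptotic directions, on which $y$ has $n(n-1)$ real simple critical points. Take a section $b$ of $H$ that is nonzero where $a=\ell=0$, and put $y_0=\Psi(a/\delta^2,\ell/\delta,b)$ with $\delta$ small.

Away from $\ell=0$, the curve $y_0=0$ consists of $n$ real sheets close to $C$. Near each point of $a=\ell=0$ it is modelled on the plane curve, and there $y_2/y_1=c_0+c_1\delta y+O(\delta^2)$ with $c_1\ne0$. So $y_2/y_1$ has $n^2H^2$ real poles on it, and
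$$n(H^2+KH+2nH^2)+n(n-1)H^2=\mu(nH)$$
real simple critical points. A small generic perturbation completes the proof. ∎

### 4.2. A member through all non-real critical points

For a curve $Z$ with non-real nodes $q$, let $\widetilde Z$ be its normalization at these nodes, and $q',q''$ the points over $q$.

**Lemma 4.2.** *There is a real flag $(Y,V_0,T)$ in some $|L_0|$ such that:*

1. *$Z_0=\{V_0=0\}$ is irreducible, its singularities are $r$ non-real nodes, and no nonzero holomorphic $2$-form vanishes at all of them;*
2. *$Y/V_0$ has $\nu(L_0)-r$ real Morse points;*
3. *$L_0$ has a section $m_*$ on $\widetilde Z_0$ equal to $Y$ at each $q'$ and to $-Y$ at each $q''$;*
4. *$L_0-K$ is ample and, for all $j\ge1$, we have $H^1(X,jL_0)=0$ and $jL_0$ generates $2$-jets at any $r+1$ points.*

**Proof.** *Step 1.* Start from the flag of Lemma 4.1, in $|L|$. There is an interval $I\ni0$ such that $w=y_2/y_1$ is good on the smooth curves $u=c$, $c\in I$.

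Choose a branch $q'$ of the fibre at each of the $r$ non-real critical points $q$. For a $2$-form $\sigma$, the residue $\operatorname{res}_{q'}(\sigma/du)$ vanishes exactly when $\sigma(q)=0$. By Lemma 4.1 there are nonzero numbers $c_q$, with $c_{\bar q}=\overline{c_q}$, such that $\sum_qc_q\operatorname{res}_{q'}(\sigma/du)=0$ for all $\sigma\in H^0(K)$.

Lemma 3.1 gives a rational function $R=R_0/R_1$ of large degree $n$ with $R(u(q))=1$ and $R'(u(q))=N/c_q$, whose zeros, poles and critical points are simple and lie in $I$. Let $x_1,x_2$ be the roots of $y_0-xy_1+\delta x^2y_2$, and put
$$U=R(x_1)R(x_2)=Y_0/Y_1,\qquad R(x_1)+R(x_2)=T/Y_1 .$$
Here $Y_i=(\delta y_2)^nR_i(x_1)R_i(x_2)$ and $T$ are sections of $L_0=nL$. Away from the base points, as $\delta\to0$,
$$x_1=u+\delta u^2w+O(\delta^2),\qquad R(x_2)=R(\infty)+\delta\beta w+O(\delta^2),\quad\beta\ne0.\tag2$$

At the Morse points of $U$ close to the points $q$, impose the equations
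$$U(q)=R(\infty),\qquad\sum_q\operatorname{res}_{q'}(\sigma/dU)=0\quad(\sigma\in H^0(K)).\tag3$$
They hold for $\delta=0$. They are submersive in $R$, since the numbers $R(u(q))$ and $R'(u(q))$ vary independently, subject to conjugation. So they can be solved for small $\delta$ by changing $R$ slightly.

*Step 2.* The pencil $U$ has the following real Morse points.

* There are $\nu(L)-r$ near the real critical points of $u$.
* There are $\mu(L)$ near each of the $2n-2$ curves $u=c$ with $R'(c)=0$, by (2) and Lemma 2.1.
* Near each of the $L^2$ base points of $u$, the functions $x_1+x_2$ and $x_1x_2$ are rescaled coordinates. Pairs of distinct critical points, of distinct zeros and of distinct poles of $R$ give $\binom{2n-2}2+2\binom n2=3(n-1)^2$ Morse points.

The total is $\nu(nL)-r$.

*Step 3.* Put $V_0=Y_0-R(\infty)Y_1$ and $Y=Y_0-sY_1$, where $s>0$ is small, fixed before $\delta$, and then moved slightly to make $Y=0$ smooth. The $n^2L^2$ base points are real: they pair a zero of $R$ with a pole. On $Y=0$ the function $T/V_0$ is proportional to $R(x_2)+s/R(x_2)$.

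By (2), it has $\mu(L)$ real critical points near each of the $n$ curves $R(u)=s/R(\infty)$. Near each old base point it has $n(n-1)$ real critical points with $R(x_1)=R(x_2)=\pm\sqrt s$ and $x_1\ne x_2$, and $n(2n-2)$ with $R'(x_1)=0$. The total is $\mu(nL)$, so $(Y,V_0,T)$ is a real flag.

Property 4 holds for large $n$. Perturbing $V_0$ without changing its $2$-jets at the nodes makes $Z_0$ smooth elsewhere. By the Hodge index theorem, any splitting of $Z_0$ into two curves has intersection number at least $n-1>r$. So $Z_0$ is irreducible.

*Step 4.* By duality and property 4, $H^1(Z_0,L_0)$ is dual to $H^0(X,K)$. The normalization sequence shows that jumps $j_q=m(q')-m(q'')$ are realized by a section $m$ of $L_0$ on $\widetilde Z_0$ exactly when
$$\sum_q\operatorname{res}_{q'}(j_q\,\sigma/dV_0)=0\quad\text{for all }\sigma\in H^0(K).\tag4$$
By (3) this holds for $j_q=2Y(q)$. Subtracting a section defined on $X$ gives $m_*$. ∎

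The same sequence and property 1 give
$$H^1(\widetilde Z,jL_0)=0\quad\text{for every reduced }Z\in|jL_0|\text{ with nodes at the points }q.\tag5$$

## 5. Saturated pencils

### 5.1. General setting

Fix the data of Lemma 4.2. Adding a large multiple of $V_0$ to $T$, we make the zeros of $T$ on $Y=0$ real and simple. From now on, $x_1,x_2$ and the curves $D_t$ are defined by
$$y(t)=Y+tT+t^2V_0=V_0(t-x_1)(t-x_2),\qquad D_t=\{y(t)=0\}.$$
On $D_t$ we label the roots so that $x_1=t$. There is an interval $I_0\ni0$ such that, for $t\in I_0$, the curve $D_t$ is smooth, $x_2$ is good on it, and the fibres of $x_2$ over $I_0\cup\{\infty\}$ consist of $L_0^2$ real points.

We consider pencils $F=G/(AV^k)$, where $V$, $A$, $G$ are sections of $L$, $M$, $kL+M$, and $Z=\{V=0\}$ has only non-real nodes as singularities. Put
$$e_k(L,M)=c_2+(k+1)KL+2KM+(k^2+k+1)L^2+(3k+2)LM+3M^2 .$$
This is the Euler characteristic of the complement of three generic curves in these classes. We call $F$ *saturated* if it has at least $e_k(L,M)-\#\operatorname{Sing}Z$ real Morse points outside $Z$.

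Fix a small $\tau>0$. We call $F$ *admissible* if:

* $D_\tau$ meets the curve $GAV=0$ transversally and only in real points;
* the zeros of $d\log F|_{D_\tau}$ are real and simple, and at each of them $d\log F=\kappa\,dx_1$ with $\kappa>0$;
* where $x_1=x_2=\tau$, the function $F$ is finite and nonzero, and $\partial\log F/\partial x_1>0$ when $F$ is written as a symmetric function of $x_1,x_2$.

The pencil $Y/V_0=x_1x_2$ is saturated. It is admissible if $\tau$ is small enough, because $\kappa=1/\tau+O(1)$.

We will use the following observation repeatedly.

**(∗)** If $f$ is real holomorphic and $f'(t)=\kappa>0$, then for small $\varepsilon>0$ the function $f(x)+\log\big(1+\frac\varepsilon{x-t}\big)$ has two real simple critical points $t\pm\sqrt{\varepsilon/\kappa}+O(\varepsilon)$.

After the substitution $x=t+\sqrt\varepsilon\,\xi$, these points are stable under perturbations of $f$ that tend to zero with $\varepsilon$.

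### 5.2. Raising the degree

**Lemma 5.1.** *Let $F=G/(AV^k)$ be saturated and admissible. There is an interval $I\ni\tau$ such that, for distinct $t_1,\dots,t_l\in I\setminus\{\tau\}$ and any sections $G_\varepsilon\to G$, the pencil*
$$\frac{G_\varepsilon}{AV^k}\prod_{i=1}^l\frac{y(t_i-\varepsilon)}{y(t_i)}$$
*is saturated and admissible for small $\varepsilon>0$. The same holds with each $t_i$ replaced by $t_i+\varepsilon$.*

**Proof.** Choose $I$ so that the three conditions hold on each $D_t$, $t\in I$, and the last one holds whenever $x_1,x_2\in I$. The $i$th factor is $\big(1+\frac\varepsilon{x_1-t_i}\big)\big(1+\frac\varepsilon{x_2-t_i}\big)$. The old Morse points persist. Applying (∗) in one or both variables gives the following new real ones:

* two near each of the $L_0(L_0+K+(k+1)L+2M)$ zeros of $d\log F|_{D_{t_i}}$;
* four near each of the $L_0^2$ points of $D_{t_i}\cap D_{t_j}$;
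* one near each of the $L_0^2$ points $x_1=x_2=t_i$, where $x_1,x_2$ are the two different points in (∗).

The zero and polar curves also acquire $lL_0(kL+2M)+l(l-1)L_0^2$ real nodes. The sum is $e_k(L,M+lL_0)-e_k(L,M)$.

On $D_\tau$, a real zero, a real pole and two real critical points appear near each point with $x_2=t_i$. There $\kappa>0$ by the choice of $I$. ∎

### 5.3. Enlarging the nodal curve

Lemma 3.1 gives functions of uncontrolled degree, but Section 6 needs one built from a section of the normal bundle of the curve. We therefore enlarge $Z_0$.

**Lemma 5.2.** *There are a multiple $L$ of $L_0$, a saturated admissible pencil $G/V^2$ in $|2L|$ whose curve $Z$ is irreducible and has the same nodes as $Z_0$, and a section $m$ of $L$ on $\widetilde Z$, such that $\gamma=G/m^2$ satisfies:*

(i) *$m(q'')=-m(q')\ne0$ and $\gamma(q')=\gamma(q'')=2$;*

(ii) *the zeros of $G$ and $m$ on $\widetilde Z$ are simple and distinct; $d\log\gamma$ has a simple zero at each $q'$; its other zeros are real and simple, and $\gamma\ne3,6$ there;*

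(iii) *$0<\gamma<3$ and $d\gamma/dx_1>0$ at the points of $Z\cap D_\tau$.*

**Proof.** *Step 1.* Take $I$ from Lemma 5.1 for $Y/V_0$. Let $J\subset Z_0(\mathbb R)$ be a short arc swept by curves $D_t$, $t\in I\setminus\{\tau\}$. Lemma 3.1 gives a function $a$ on $\widetilde Z_0$, good off the points $q'$, such that:

* $a(q')=1$ and $a(q'')=-1$;
* $da$ has a simple zero at each $q'$;
* $a=1$ and $da/dx_1<0$ on $Z_0\cap D_\tau$.

Its poles lie on curves $D_{t_1},\dots,D_{t_l}$. Put $P_s=\prod_iy(t_i+s)$. By Lemma 3.3 we may assume that $a$ has a simple pole at every zero of $YP_0$, and only simple zeros. The section $(aY-m_*)P_0$ vanishes at all $q',q''$, so it extends to a section $S$ of $L=(l+1)L_0$ on $X$.

For small $\varepsilon>0$ put $G=2y(0)y(-\varepsilon)P_0P_{-\varepsilon}$. Define $\lambda_q\to1$ by $G=2(\lambda_qYP_\varepsilon)^2$ at $q$. Choose $W\to V_0$ whose $2$-jet at each $q$ is $\lambda_q$ times that of $V_0$. By (4) and (5), the normalization of $W=0$ carries a section $m_\varepsilon\to m_*$ with values $\pm\lambda_qY(q)$. On the curve $WP_\varepsilon=0$, normalized at the points $q$, set
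$$m=m_\varepsilon P_\varepsilon+S+\Theta WP_{2\varepsilon}.$$
The first term is extended by zero, and $\Theta>0$ is large, chosen after $\varepsilon$. Then (i) holds.

*Step 2.* For $c=1,2$ we have
$$\frac G{(WP_{c\varepsilon})^2}=2R_c(x_1)R_c(x_2)\frac{V_0^2}{W^2},\qquad R_c=x(x+\varepsilon)\prod_i\frac{(x-t_i)(x-t_i+\varepsilon)}{(x-t_i-c\varepsilon)^2}.\tag6$$
All $3l+1$ zeros of $d\log R_c$ are real. One lies in $(-\varepsilon,0)$, one in each $(t_i-\varepsilon,t_i)$, and two near each $t_i$ as in (∗).

Thus, for $c=1$, each pair of these zeros gives $L_0^2$ real Morse points of (6). Each single zero gives $\mu(L_0)$ more, near the critical points of $x_2$ on $D_0$ or $D_{t_i}$; for the zeros of type (∗) this uses $\kappa>0$. The $\nu(L_0)-r$ old Morse points persist. Admissibility follows as in Lemma 5.1.

*Step 3.* We examine $\gamma=G/m^2$ on each component. On $W=0$ it tends to $2/a^2$. Each double zero splits into two real zeros, with a real critical point between them. Changing the $1$-jets of $S$ by $o(1)$, we put the critical point near each $q'$ exactly at $q'$.

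On $D_{t_i+\varepsilon}$, the function $\Theta^2\gamma$ tends, as $\Theta\to\infty$, to (6) with $c=2$. The zeros of its logarithmic differential are real and simple, since they come from those of $d\log R_2$ and $dx_2$.

So on every component the zeros of $d\log\gamma$ other than the $q'$ are real and simple, and (iii) holds.

*Step 4.* Let $S'\equiv S \pmod{P_\varepsilon}$ have zero $1$-jets at the points $q$. For small $s>0$ put
$$V=WP_\varepsilon-s(S'+\Theta WP_{2\varepsilon}).$$
This smooths the real nodes and keeps the nodes $q$. By (5), $m$ deforms with the curve.

At a real node take $\xi_1=x_1-t_i-\varepsilon$. Take $\xi_2=x_2-t_j-\varepsilon$ if the other component is $D_{t_j+\varepsilon}$, and $\xi_2=-WP_{2\varepsilon}/S$ if it is $W=0$. In both cases the smoothing is $\xi_1\xi_2=s\cdot(\text{positive unit})$. The two derivatives $\partial\log\gamma/\partial\xi_i$ are asymptotic to $\frac7{2\varepsilon},\frac7{2\varepsilon}$ in the first case, and to $\frac3{2\varepsilon},2\Theta$ in the second. They are positive, so the two critical points of $\gamma$ born at the node are real.

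Small changes of $m$ and $G$ by sections on $X$ now restore (i) and $d\gamma(q')=0$, and move the critical values off $3$ and $6$.

Finally, $G=0$ has $\binom{2l+2}2L_0^2$ real nodes, and each of the $\binom{l+1}2L_0^2$ smoothed nodes leaves a real Morse point of $G/V^2$. Together with Step 2 this gives
$$c_2+3(l+1)KL_0+7(l+1)^2L_0^2-r=e_2(L,0)-r$$
real Morse points. ∎

## 6. Elimination of the nodes

### 6.1. The unfolding

Keep $L,V,Z,m$ from Lemma 5.2. Let $M$ be a nonnegative multiple of $L_0$, and let $A,G$ be sections of $M$ and $2L+M$. Suppose that $\gamma=G/(Am^2)$ satisfies (i) and (ii), the zeros of $A$ on $\widetilde Z$ being also simple and distinct from those of $Gm$.

Let $v$ be the fibre coordinate on the total space of $L$. Over $\widetilde Z$ put
$$\begin{aligned}Q&=(v-m)^2\big(G-A(v^2+2mv+3m^2)\big)\\&=-Av^4+Gv^2+2m(2Am^2-G)\,v+m^2(G-3Am^2).\end{aligned}$$
By (i), each coefficient takes equal values at $q'$ and $q''$. So the last two coefficients descend to $Z$, and we extend them to $X$. With $w=m/v$ we have, over $\widetilde Z$,
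$$P:=1+\frac Q{Av^4}=\gamma w^2(1-w)^2+4w^3-3w^4 .$$
The critical points of $P$ with respect to $v$ form two sheets. On the *constant sheet* $v=m$ we have $P=1$. On the *moving sheet* $w=\gamma/(2\gamma-6)$ we have
$$P=\frac{\gamma^3(\gamma-4)}{16(\gamma-3)^3},\qquad\frac{d\log P}{d\log\gamma}=\frac{(\gamma-6)^2}{(\gamma-3)(\gamma-4)}.\tag7$$
The sheets meet over the zeros of $h=G-6Am^2$, which are simple. For $\gamma=2$ the moving sheet is $v=-m$. Thus, at a node, the constant sheet over one branch joins the moving sheet over the other. This allows the two branches to behave differently although $Z$ is irreducible.

Fix a section $E$ of $L$ with $E(q)=m(q')$ at every node. Let $E_1$ be a section of $L$, and let $Q_1,Q_2$ be quadratic polynomials in $v$ whose coefficients are sections of $2L+M$, $3L+M$, $4L+M$. Put
$$V_\delta=V+\delta E+\delta^2E_1,\qquad v=\frac{V_\delta}\delta,\qquad\delta^2F_\delta=1+\frac{Q+\delta Q_1+\delta^2Q_2}{Av^4}.\tag8$$
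Then $F_\delta=G_\delta/(AV_\delta^4)$ for a section $G_\delta$ of $4L+M$. As $\delta\to0$, we have $F_\delta\to G/(AV^2)$ away from $Z$. Near smooth points of $Z$, in the coordinates $v$ and $z$, with $z$ along $Z$, we have $\delta^2F_\delta\to P$. Since $E(q)\neq0$, the curve $V_\delta=0$ is smooth.

**Lemma 6.1.** *There are nonzero numbers attached to the points $q',q''$, depending only on $V$, $m$ and the $2$-jets of $\gamma$ at these points, with the following property. Let $\Phi$ be a function on $\widetilde Z$ such that:*

* *it has double poles at the points $q',q''$, with these numbers as leading coefficients;*
* *it has simple poles at the zeros of $h$, and $(\gamma-6)\Phi<0$ at the real ones;*
* *$Am^4\Phi$ has no other poles.*

*Then, for suitable $E_1,Q_1,Q_2$, the critical value of $\delta^2F_\delta$ with respect to $v$ near the constant sheet is $1+\delta^2\Phi+O(\delta^3)$, away from the nodes and the zeros of $Amh$.*

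**Proof.** In the coordinates $(z,v)$, expand the numerator in (8) as $Q+\delta N_1+\delta^2N_2+\cdots$. Here $Q=h(v-m)^2+O((v-m)^3)$. The critical value is $1+\delta N_1(m)/(Am^4)+O(\delta^2)$. If $N_1(m)\equiv0$, it is $1+\delta^2\psi/(Am^4)+O(\delta^3)$, where
$$\psi=N_2(m)-\frac{\ell^2}{4h},\qquad\ell=\partial_vN_1(m).$$
The first nonconstant term does not depend on the choice of $z$.

*Step 1: the nodes.* Choose coordinates with $V=xy$, the branch $q'$ being $y=0$, and put $m_0=m(q')$. Solving $xy=\delta(v-E-\delta E_1)$ for $y$ gives, on this branch,
$$N_1=\frac{v-E}xQ_y+Q_1,$$
$$N_2=\frac{(v-E)^2}{2x^2}Q_{yy}-\frac{(v-E)E_y}{x^2}Q_y+\frac{v-E}x\,\partial_yQ_1-\frac{E_1}xQ_y+Q_2 .$$
On the branch $q''$, exchange $x$ and $y$. By (7) and (ii):

* $Q_y(0,0,m_0)\ne0$, because $d\gamma(q'')\ne0$;
* $Q(x,0,v)$ has a nondegenerate critical point at $(0,-m_0)$, because $d\gamma$ has a simple zero at $q'$.

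Since $m-E$ vanishes at $q'$ and $Q_x(0,0,-m_0)=0$, the section $N_1(m)$ is holomorphic on $\widetilde Z$. As $m(q')\neq m(q'')$, every section of $4L+M$ on $\widetilde Z$ is the value at $v=m$ of a linear polynomial with coefficients on $X$. So we can choose $Q_1$ with $N_1(m)\equiv0$.

Now $\psi$ has double poles at $q'$ and $q''$, with leading terms
$$-\frac{Q_y^2}{4h}\,x^{-2}\ \ (v=m_0),\qquad 4m_0^2\Big(\frac{Q_{xx}}2-\frac{Q_{xv}^2}{4h}\Big)y^{-2}\ \ (v=-m_0).$$
Both are nonzero. Their coefficients, divided by $Am^4$, are the numbers in the statement.

*Step 2: residues at the zeros of $h$.* We may add $\lambda(v-m)+g(v-m)^2$ to $Q_1$. Here $\lambda$ is a section of $3L+M$ on $\widetilde Z$ with $\lambda(q'')=-\lambda(q')$, and $g$ is a section of $2L+M$ with $g=\lambda/2m$ at the nodes. These conditions make the coefficients descend to $Z$. The change keeps $N_1(m)=0$ and adds $\lambda$ to $\ell$.

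Let $\eta$ be the line bundle on $Z$ obtained from the trivial one by gluing with $-1$ at the nodes. Then $H^1(Z,L\otimes\eta)=0$, by (5) and because $L$ separates the nodes. Since $h$ is a section of $2L+M$ on $Z$, it follows that $\lambda$ can take arbitrary values at the zeros of $h$. So we can give $\psi$ the residues of $Am^4\Phi$ there. At the real zeros this uses the sign assumption and $h=Am^2(\gamma-6)$.

*Step 3: the remaining terms.* Add $g(v-m)^2$ to $Q_1$, with $g(q)=0$. The derivative $g_x(q)$ changes the residue of $\psi$ at $q''$ arbitrarily, and no other principal part changes. Likewise $E_1(q)$ changes only the residue at $q'$, and does so arbitrarily. Hence we can make $Am^4\Phi-\psi$ holomorphic, and $Q_2$ removes this difference. ∎

### 6.2. Counting the real critical points

**Lemma 6.2.** *There is a saturated admissible pencil $G/(AV^4)$ whose curve $Z$ is smooth and meets $A=0$ transversally in real points. The class $M$ of $A$ is a positive multiple of $L_0$.*

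**Proof.** Write $G_0,\gamma_0$ for the data of Lemma 5.2. Take $I$ from Lemma 5.1, so small that (iii) holds on all $D_t$, $t\in I$. Let $J\subset Z(\mathbb R)$ be a short arc swept by curves $D_t$, $t\in I\setminus\{\tau\}$.

*Step 1.* Lemmas 3.1 and 3.3 give a good function $\Phi_0$ on $\widetilde Z$ and numbers $t_1,\dots,t_l\in I\setminus\{\tau\}$ such that $d\Phi_0/dx_1>0$ on $Z\cap D_\tau$, and the poles of $\Phi_0$ are exactly the following:

* double poles at the points $q',q''$, with the leading coefficients of Lemma 6.1;
* simple poles where $\gamma_0=6$, with $(\gamma_0-6)\Phi_0<0$ at the real ones;
* poles of order four at the zeros of $m$;
* simple poles at the zeros of $A=\prod_iy(t_i)$.

Indeed, the non-real poles are conditions (b), and the signs are conditions (a). We choose the $t_i$ so that the curves $D_{t_i}$ contain the poles in $J$, and then add the remaining real poles.

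*Step 2.* Put $G=G_\varepsilon\prod_iy(t_i-\varepsilon)$, with $G_\varepsilon\to G_0$ chosen so that $G/A$ and $G_0$ have equal $2$-jets at the nodes. By Lemma 5.1, $G/(AV^2)$ is saturated and admissible. By (iii) and (∗), the function $\gamma=G/(Am^2)$ still satisfies (i)–(iii).

One new real zero of $h$ appears near each zero of $A$, at distance asymptotic to $c\varepsilon$ with $c\neq0$. If $\Phi_0$ has residue $b$ at that zero of $A$, assign the residues $2b$ and $-b$ to these two points, in the order that gives the sign required at the zero of $h$. Move the old simple poles with the old zeros of $h$, and keep the principal parts at $q',q''$.

Since $4L$ is nonspecial on $\widetilde Z$, these principal parts are realized by functions $\Phi\to\Phi_0$ with poles of order four at the zeros of $m$. Two nearby simple poles with residues $2b$ and $-b$ produce two real critical points. So $\Phi$ is good. Fix $\varepsilon$, apply Lemma 6.1, and let $\delta$ be small.

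*Step 3.* We count real Morse points of $F_\delta$ outside $V_\delta=0$. Here $2g(\widetilde Z)-2=L^2+KL-2r$.

* Away from $Z$ there are $e_2(L,M)-r$.
* On the moving sheet, by (7), there is one for each zero of $d\log\gamma$ other than the $q'$. Their number is $KL+4L^2+2LM-3r$.
* On the constant sheet, by Lemma 2.1, there is one for each zero of $d\Phi$. By (1) their number is
$$(L^2+KL-2r)+6r+2(2L^2+LM)+5L^2+2LM .$$

The sum is $e_2(L,M)+2KL+14L^2+6LM=e_4(L,M)$. The terms in $r$ cancel, and $F_\delta$ is saturated.

*Step 4.* Admissibility needs checking only near $Z\cap D_\tau$, where we take $z=x_1$. Since $0<\gamma<3$, the function $P$ has two real simple zeros in $v$, and its two critical points in $v$ are real and simple. On the moving sheet $\kappa>0$ by (7) and (iii). On the constant sheet $\kappa=\delta^2\,d\Phi/dx_1+O(\delta^3)>0$. ∎

## 7. Proof of Theorem 1.1

Take the pencil $G/(AV^4)$ of Lemma 6.2. Perturb $G$ so that its zeros on $Z$ are simple and distinct from those of $A$.

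*Step 1.* Choose $I$ and $J$ as before. Lemmas 3.1 and 3.3 give $t_1,\dots,t_l\in I\setminus\{\tau\}$ and a good function $\Phi$ on $Z$ with two properties: it is critical at every zero of $A$, and its poles are simple and are exactly the zeros of $G'=G\prod_iy(t_i)$. By adding further $t_i$, we can take for $l$ any large integer.

Put $A'=A\prod_iy(t_i+\varepsilon)$ and $M'=M+lL_0$. By Lemma 5.1, the pencil $A'V^4/G'$ has $e_4(L,M')$ real Morse points outside $Z$.

Let $f_0$ extend $\Phi G'$ to $X$, and let $\lambda$ be a section of $L$ that is nonzero at the critical points of $\Phi$. Consider the pencil
$$\frac1{G'}\Big(A'\prod_{j=1}^4(V-j\delta\lambda)+\sum_{j=1}^3\varepsilon^{j/4}\delta^{4-j}f_jV^j+\delta^4\Theta f_0\Big)\tag9$$
in $|4L+M'|$. We choose first a large $\Theta$, then the sections $f_j$ of $(4-j)L+M'$, then $\varepsilon$, and finally $\delta$. Put $V=\delta v$. As $\delta\to0$, the product of (9) and $\delta^{-4}$ tends to
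$$P_\varepsilon=\frac{A'}{G'}\prod_j(v-j\lambda)+\sum_j\varepsilon^{j/4}\frac{f_j}{G'}v^j+\Theta\Phi ,$$
a function on the total space of $L|_Z$. It remains to find its real Morse points.

*Step 2.* For $\varepsilon=0$ we have $P_0=\rho\,\Pi(\xi)+\Theta\Phi$, where $\xi=v/\lambda$, $\rho=A\lambda^4/G$ and $\Pi=\prod_j(\xi-j)$. Each critical point of $\Phi$ with $\rho\ne0$ gives three real Morse points, at the zeros of $\Pi'$.

At a zero of $A$ we have $\Phi=\text{const}+c\rho^2+\cdots$ with $c\ne0$. Put $\rho=\sigma/\Theta$. Up to an additive constant, $\Theta P_0$ tends to $\sigma\Pi(\xi)+c\sigma^2$. This function has seven real Morse points: three with $\Pi'=0$ and four with $\sigma=\Pi=0$.

*Step 3.* Near a point of $Z\cap D_{t_i}$ put $x_1=t_i+\varepsilon\sigma$ and $v=\varepsilon^{-1/4}\zeta$. Then
$$\varepsilon P_\varepsilon\to c\,\zeta^4+H(\zeta)/\sigma,\qquad c\ne0 .$$
Here $H$ is a quartic with leading coefficient $-c$ and constant term $\Theta\operatorname{res}\Phi\ne0$. Its other coefficients are fixed nonzero multiples of the values of the $f_j$. These values can be prescribed at all such points, since $(4-j)L+M$ is nonspecial on $Z$. Choose them so that each $H$ has four distinct real roots. Each root gives a real Morse point, with $\sigma=-H'(\zeta)/(4c\zeta^3)$.

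*Step 4.* We have found three real Morse points for each zero of $d\Phi$, and four more for each zero of $A'$ on $Z$. By (1) their number is
$$3(KL+9L^2+2LM')+4LM'=\nu(4L+M')-e_4(L,M').$$
Hence the pencil (9) has $\nu(4L+M')$ real Morse points. A small generic real perturbation is a Lefschetz pencil all of whose singular members are real. As $l$ varies, $4L+M'$ runs through all large multiples of $L_0=d_0\mathcal L$. ∎

## References

[An] M. Ancona, *Expected number and distribution of critical points of real Lefschetz pencils*, Ann. Inst. Fourier 70 (2020).

[Be] G. V. Belyi, *On Galois extensions of a maximal cyclotomic field*, Math. USSR Izv. 14 (1980).

[Bro] S. A. Broughton, *Milnor numbers and the topology of polynomial hypersurfaces*, Invent. Math. 92 (1988).

[Bru] L. Brusotti, *Sulla "piccola variazione" di una curva piana algebrica reale*, Rend. Accad. Lincei (5) 30 (1921).

[DS] A. Degtyarev, N. Salepci, *Products of pairs of Dehn twists and maximal real Lefschetz fibrations*, arXiv:1110.4093.

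[Ga] F. Gardiner, *Schiffer's interior variation and quasiconformal mapping*, Duke Math. J. 42 (1975).

[GN] R. C. Gunning, R. Narasimhan, *Immersion of open Riemann surfaces*, Math. Ann. 174 (1967).

[MMS] H. Markwig, T. Markwig, E. Shustin, *Enumeration of complex and real surfaces via tropical geometry*, Adv. Geom. 18 (2018).

[MMSS] H. Markwig, T. Markwig, K. Shaw, E. Shustin, *Tropical floor plans and enumeration of complex and real multi-nodal surfaces*, arXiv:1910.08585.

[Sa] N. Salepci, *Classification of totally real elliptic Lefschetz fibrations via necklace diagrams*, arXiv:1104.1794.

[Sch] C. Scheiderer, *Sums of squares of regular functions on real algebraic varieties*, Trans. Amer. Math. Soc. 352 (2000).
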